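# Mallat's Gaussian consistency conjecture and the large-window limit of the scattering transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mallat conjectured in 2012 that the windowed scattering transform of a stationary Gaussian process with integrable covariance is mean-square consistent. We prove this in every dimension and for every wavelet in his framework. A Gaussian process is consistent exactly when its spectrum has no atoms, and every ergodic factor of Gaussian or Poisson noise is consistent. Mixing and a compactly supported covariance do not suffice.

We also treat Mallat's conjecture on strong convergence of the normalized scattering transform on $L^2$, and prove it for exponentially decaying wavelets. For general wavelets we identify the limiting scattering distance as a Hellinger distance, and show that this second conjecture is equivalent to an absolute continuity statement.

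## 1. Results

### 1.1 Setting

Signals are real and filters may be complex. We write $\|\cdot\|$ for the $L^2(\mathbb R^d)$ norm and $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$.

Fix nonzero wavelets $\psi^1,\dots,\psi^I$ and a real function $\phi$ with $\int\phi=1$. These functions and their derivatives of order at most two are assumed to be $O((1+|x|)^{-d-2})$. For $\lambda=(j,i)\in\Lambda=\mathbb Z\times\{1,\dots,I\}$ and $J\in\mathbb Z$, put
$$|\lambda|=2^j,\quad \psi_\lambda=2^{dj}\psi^i(2^j\cdot),\quad \phi_J=2^{-dJ}\phi(2^{-J}\cdot),\quad \Lambda_J=\{\lambda:|\lambda|>2^{-J}\}.$$
With $w_\lambda(\xi)=\frac12(|\hat\psi_\lambda(\xi)|^2+|\hat\psi_\lambda(-\xi)|^2)$, we assume the Littlewood–Paley identities
$$\sum_{\lambda\in\Lambda}w_\lambda(\xi)=1,\qquad \sum_{\lambda\notin\Lambda_J}w_\lambda(\xi)=|\hat\phi_J(\xi)|^2\qquad(\xi\ne0).\tag{1}$$
It follows that
$$|\hat\psi^i(\xi)|\le C\min(|\xi|,|\xi|^{-2}).\tag{2}$$
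The series in (1) are therefore continuous off the origin, so it is enough to assume (1) almost everywhere. This setting contains that of Mallat [M, §2.1]. We never use his admissibility condition.

Let $\mathcal P=\bigcup_{n\ge0}\Lambda^n$ and $\mathcal P_J=\bigcup_{n\ge0}\Lambda_J^n$. Concatenation of paths is written $+$. For $p=(\lambda_1,\dots,\lambda_n)$ define
$$U[\lambda]f=|f*\psi_\lambda|,\qquad U[p]=U[\lambda_n]\cdots U[\lambda_1],\qquad S_J[p]f=U[p]f*\phi_J,$$
with $U[\emptyset]f=f$. Constants $c,C>0$ depend only on the filters unless indicated.

### 1.2 Stationary processes

A *stationary process* is a real, jointly measurable, strictly stationary field on $\mathbb R^d$ with finite second moment. Inside expectations we omit the spatial variable. Put
$$\bar SX(p)=\mathbb E\,U[p]X,\qquad e_n=\sum_{p\in\Lambda^n}\mathbb E(U[p]X)^2,\qquad V_J(X)=\sum_{p\in\mathcal P_J}\mathbb E\big|S_J[p]X-\bar SX(p)\big|^2 .$$
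The process is *mean-square consistent* if $V_J(X)\to0$ as $J\to\infty$. This means that a single realization estimates the whole sequence $\bar SX$ in $\ell^2$.

**Mallat's consistency conjecture** [M, §4]. *Every stationary Gaussian process with integrable covariance is mean-square consistent.*

For an ergodic process, each term of $V_J$ tends to zero by the mean ergodic theorem. The difficulty is that energy may escape to ever longer paths as $J$ grows. The previous results are as follows.

- Mallat [M, §4] showed, for admissible wavelets, that consistency is equivalent to $\|\bar SX\|_{\ell^2}^2=\mathbb EX^2$. He observed it numerically for large classes of ergodic processes.
- Mallat and Waldspurger [MW] proved the analogous energy identity for finite-dimensional random vectors, using compactness of balls.
- Liu, Sheu and Wu [LSW] proved limit theorems for Gaussian inputs at fixed depth.
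- Getter [G] proved energy conservation on $L^2$ for all Parseval filter banks, with the window fixed.

We know of no earlier proof of consistency for any nonconstant Gaussian process on $\mathbb R^d$.

Let $Q=[0,1)^d$. Let $G=(G_{m,k})_{m\in\mathbb Z^d,k\in\mathbb N}$ be a centered Gaussian family whose law is invariant under the shifts $T_m$ of the first index. Given a Borel map $\Phi$ into $L^2(Q)$, define a field $X_G$ by $X_G(m+\cdot)|_Q=\Phi(T_mG)$. We call a stationary process a *Gaussian factor* if it has the law of some $X_G$ as a random element of $L^2_{\rm loc}$.

A stationary Gaussian process is a Gaussian factor with $\Phi$ affine: expand it in an orthonormal basis on each unit cube. Every square-integrable, translation-equivariant function of white noise or of a Poisson process is an ergodic Gaussian factor. Indeed, the restrictions of such a noise to the unit cubes are i.i.d., and each can be realized as a Borel function of one Gaussian variable.

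**Theorem A.**

1. *Every ergodic Gaussian factor is mean-square consistent and satisfies $\|\bar SX\|_{\ell^2}^2=\mathbb EX^2$.*
2. *A stationary Gaussian process $X$ is mean-square consistent if and only if the spectral measure of $X-\mathbb EX$ has no atoms. In particular, Mallat's consistency conjecture is true.*
3. *Every stationary Gaussian process of variance $\sigma^2$ satisfies*
$$e_n\le \frac{3\sigma^2}{\log n}\qquad(n\ge2).$$

The last bound does not depend on the covariance, the wavelets or the dimension. The Gaussian factor hypothesis cannot be replaced by mixing.

**Theorem B.** *For every $\varepsilon>0$ there is a bounded, centered, mixing stationary process $X\neq0$ with compactly supported covariance such that $V_J(X)\ge(1-\varepsilon)\mathbb EX^2$ for all $J$.*

### 1.3 The limit on $L^2$

Let $C(p)\subset\Lambda^{\mathbb N}$ be the set of infinite paths beginning with $p$, and let $\delta$ be the Dirac mass. For $f\in L^2$, (1) and Kolmogorov's theorem give measures with
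$$\nu_f(C(p))=\|U[p]f\|^2,\qquad \mu(C(p))=\|U[p]\delta\|^2\qquad(p\ne\emptyset).$$
The $\sigma$-finite measure $\mu$ is Mallat's Dirac scattering measure. For $p\in\mathcal P_J$ define the cell $C_J(p)=\bigcup_{\lambda\notin\Lambda_J}C(p+\lambda)$. By (1),
$$\nu_f(C_J(p))=\|S_J[p]f\|^2,\qquad\mu(C_J(p))=\|S_J[p]\delta\|^2.$$

Mallat works under hypotheses that ensure
$$U[p]\delta\neq0\quad\text{for all }p.\tag{N}$$
He then defines
$$\bar S_Jf=\sum_{p\in\mathcal P_J}\frac{\|S_J[p]f\|}{\|S_J[p]\delta\|}\mathbf 1_{C_J(p)},\qquad \bar Sf=\liminf_{J\to\infty}\bar S_Jf .$$
For $f\in L^2$, he proves that $\bar S_Jf\to\bar Sf$ in $L^2(\mu)$ provided there are sets $\Omega_J\subset\mathcal P_J$ with
$$\sum_{p\in\Omega_J}\|S_J[p]f\|^2\to0,\qquad \sup_{p\in\mathcal P_J\setminus\Omega_J}\left\|\frac{S_J[p]f}{\|S_J[p]f\|}-\frac{S_J[p]\delta}{\|S_J[p]\delta\|}\right\|\to0 .\tag{M}$$
This is condition (3.15) of [M]. Paths with $S_J[p]f=0$ are placed in $\Omega_J$.

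Mallat's Conjecture 3.8 asserts (M) for all integrable $f$, which would give strong convergence on all of $L^2$. Its other clause, continuity of $\bar Sf$, was recently disproved by Getter and Trapasso [GT2]. They leave (M) unaddressed.

Write $H^2(\nu,\nu')=\int(\sqrt{d\nu}-\sqrt{d\nu'})^2$ for the squared Hellinger distance.

**Theorem C.** *For all $f,h\in L^2$,*
$$\lim_{J\to\infty}\sum_{p\in\mathcal P_J}\|S_J[p]f-S_J[p]h\|^2=H^2(\nu_f,\nu_h).$$
*Under* (N), *the following are equivalent for $f\in L^2$:*

- (a) *$f$ satisfies* (M);
- (b) *$\nu_f\ll\mu$;*
- (c) *$\bar S_Jf\to\bar Sf$ in $L^2(\mu)$;*
- (d) *$\|\bar Sf\|_{L^2(\mu)}=\|f\|$.*

*In that case $\bar Sf=(d\nu_f/d\mu)^{1/2}$.*

**Theorem D.** *Suppose that each $\psi^i$ has a nonzero moment and satisfies $\int e^{a|x|^\gamma}|\psi^i|<\infty$ for some $a>0$ and $0<\gamma\le1$. Then* (N) *holds, and* (a)–(d) *hold for every $f\in L^2$.*

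For $\gamma=1$ the moment condition is automatic, because $\hat\psi^i$ is analytic. Complex directional examples exist in every dimension. For $K>0$, take $\hat\phi(\xi)=e^{-|\xi|^2}$ and
$$\hat\psi^i(\xi)=\xi_i\Big(\frac{e^{-2|\xi|^2}-e^{-8|\xi|^2}}{|\xi|^2}\Big)^{1/2}(1+\tanh K\xi_i)^{1/2},\qquad 1\le i\le d .$$

Theorem D does not cover wavelets whose Fourier transform vanishes on a half-line, such as the spline wavelet in Mallat's experiments. For those, Theorem C reduces the convergence conjecture to (b), which we have not proved.

The restriction to $L^2$ is necessary.

**Proposition E.** *Under* (N), *condition* (M) *fails for a residual set of $f\in L^1$.*

### 1.4 Method

The starting point is an idea of Getter and Trapasso [GT1, Lemmas 6.1 and 6.10]. The modulus contracts the Dirichlet forms built from the heat semigroup, and this semigroup commutes with the filters. Sobolev regularity therefore reaches every depth, and demodulation makes the contraction strict.

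We use this idea twice. For Theorem A we replace the heat semigroup by the Ornstein–Uhlenbeck semigroup. The regularity that now reaches every depth is stability under noise. By hypercontractivity, a nonnegative noise-stable variable cannot have a small mean relative to its $L^2$ norm. For Theorems C and D we prove a strict Sobolev contraction for arbitrary wavelets, and use it as a Foster–Lyapunov drift for the random path with law proportional to $\nu_f$.

Lemmas 1 and 2 adapt the positivity argument of [G]. The supermartingale in Lemma 7 is analogous to the one in the purification theorem for quantum trajectories [MK].

## 2. Preliminaries

Iterating (1) and $\big||z|-|z'|\big|\le|z-z'|$ gives, as in [M],
$$\sum_{p\in\Lambda^n}\|U[p]f-U[p]h\|^2\le\|f-h\|^2,\qquad\sum_{p\in\mathcal P_J}\|S_J[p]f-S_J[p]h\|^2\le\|f-h\|^2.\tag{3}$$
Getter's theorem [G, Theorem 1.4], applied to the filters $2^{-1/2}\psi_\lambda$ and $2^{-1/2}\overline{\psi_\lambda}$, gives
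$$\sum_{p\in\mathcal P_J}\|S_J[p]f\|^2=\|f\|^2\qquad(f\in L^2).\tag{4}$$
This also follows by density from Corollary 5 below.

A stationary process $Y$ has a symmetric, uncentered spectral measure $\vartheta_Y$, with $\mathbb E|Y*k|^2=\int|\hat k|^2d\vartheta_Y$ for $k\in L^1$. We have $\vartheta_Y(\{0\})\ge(\mathbb EY)^2$. Equality holds for ergodic $Y$, by the mean ergodic theorem. From (1),
$$\mathbb EY^2=\vartheta_Y(\{0\})+\sum_{\lambda\in\Lambda}\mathbb E|Y*\psi_\lambda|^2=\mathbb E(Y*\phi_J)^2+\sum_{\lambda\in\Lambda_J}\mathbb E|Y*\psi_\lambda|^2.\tag{5}$$

**Lemma 1.** *Let $|k(x)|\le A(1+|x|)^{-d-1}$ and $k_J=2^{-dJ}k(2^{-J}\cdot)$. Then $\|g*k_J\|\le CA\|g*\phi_J\|$ for all $J$ and all nonnegative $g\in L^2$. The same holds for nonnegative stationary processes, with the norm $(\mathbb E|\cdot|^2)^{1/2}$.*

*Proof.* By scaling, take $J=0$. Choose a Schwartz function $b\ge0$ with $b(0)>0$ and with $\hat b$ supported where $|\hat\phi|\ge\frac12$. For a small fixed $\eta>0$,
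$$|k|\le CA\sum_{m\in\mathbb Z^d}(1+|m|)^{-d-1}b(\cdot-\eta m).$$
Since $g\ge0$, the triangle inequality gives $\|g*k\|\le CA\|g*b\|$. Finally, $|\hat b|\le C|\hat\phi|$. The proof for processes is identical. ∎

**Lemma 2.** *Every stationary process satisfies $V_J(X)=\mathbb EX^2-\sum_{p\in\mathcal P_J}\bar SX(p)^2$.*

*Proof.* Put $\vartheta_n=\sum_{p\in\Lambda_J^n}\vartheta_{U[p]X}$ and $a_n=\sum_{p\in\Lambda_J^n}\mathbb E(S_J[p]X)^2$. Since $\mathbb ES_J[p]X=\bar SX(p)$, we must show that $\sum_n a_n=\mathbb EX^2$. By (5), $a_n=\vartheta_n(\mathbb R^d)-\vartheta_{n+1}(\mathbb R^d)$. Thus $a_n\to0$, and it suffices to prove $\vartheta_n(\mathbb R^d)\to0$.

Applying (5) to $U[p]X(\cdot+y)-U[p]X$ shows that $\int(1-\cos y\cdot\xi)\,d\vartheta_n$ is nonincreasing in $n$. Average over a Gaussian $y$, and use Lemma 1 with a Gaussian $k$. For $t>0$ and $n\ge1$ this gives
$$\vartheta_n(\mathbb R^d)=\int(1-e^{-t|\xi|^2})\,d\vartheta_n+\int e^{-t|\xi|^2}d\vartheta_n\le\int(1-e^{-t|\xi|^2})\,d\vartheta_0+C_{t,J}\,a_n .$$
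Let $n\to\infty$ and then $t\to0$. ∎

## 3. Proof of Theorem A

Put $m_n=\sum_{p\in\Lambda^n}\bar SX(p)^2$. By (5),
$$e_{n+1}\le e_n-m_n,\quad\text{with equality if $X$ is ergodic.}\tag{6}$$
In particular $e_n$ is nonincreasing and $m_n\to0$.

Let $X=X_G$ be a Gaussian factor and let $0<\rho<1$. Take an independent copy $G''$ of $G$ and put
$$G'=\rho G+\sqrt{1-\rho^2}\,G'',\qquad X'=X_{G'},\qquad \mathcal E(\rho)=\tfrac12\,\mathbb E\int_Q|X-X'|^2 .$$
The Ornstein–Uhlenbeck semigroup is strongly continuous on $L^2$, so $\mathcal E(\rho)\to0$ as $\rho\to1$.

Nelson's hypercontractivity theorem [N], in its two-function form, states that for every measurable $F\ge0$,
$$\mathbb E[F(G)F(G')]\le\big(\mathbb EF(G)^{1+\rho}\big)^{2/(1+\rho)}.$$

**Proposition 3.** *With $\theta=(1-\rho)/(1+\rho)$, for every $n\ge1$,*
$$e_n\le\mathcal E(\rho)+m_n^{\theta}\,e_n^{1-\theta}.\tag{7}$$

*Proof.* The law of the pair $(X,X')$ is invariant under integer translations. Hence so is the law of $Y=U[p]X-U[p]X'$. If $u$ is independent and uniform on $Q$, then $Y(\cdot+u)$ is stationary. Applying (5) to it gives
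$$\sum_\lambda\mathbb E\int_Q|Y*\psi_\lambda|^2\le\mathbb E\int_QY^2 .$$
The modulus is a contraction, so induction on $n$ yields
$$\sum_{p\in\Lambda^n}\mathbb E\int_Q|U[p]X-U[p]X'|^2\le2\mathcal E(\rho).$$
Expanding the square, we get
$$e_n\le\mathcal E(\rho)+\sum_{p\in\Lambda^n}\int_Q\mathbb E\big[U[p]X(x)\,U[p]X'(x)\big]\,dx .$$

For almost every $x$, the variable $F(G)=U[p]X_G(x)$ is nonnegative, with mean $\bar SX(p)$ and second moment $\mathbb E(U[p]X)^2$. Hölder's inequality gives $\mathbb EF^{1+\rho}\le(\mathbb EF)^{1-\rho}(\mathbb EF^2)^\rho$. With Nelson's theorem, the integrand above is therefore at most
$$\bar SX(p)^{2\theta}\big(\mathbb E(U[p]X)^2\big)^{1-\theta}.$$
Hölder's inequality in $p$ now gives (7). ∎

**Part 1.** Since $m_n\to0$, (7) gives $\lim e_n\le\mathcal E(\rho)$. Letting $\rho\to1$, we get $e_n\to0$. If $X$ is ergodic, equality in (6) yields $\sum_nm_n=e_0=\mathbb EX^2$. The sets $\mathcal P_J$ increase to $\mathcal P$, so Lemma 2 gives $V_J(X)\to0$.

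**Part 3.** For a Gaussian process $\Phi$ is affine, so $\mathcal E(\rho)=(1-\rho)\sigma^2$. Suppose $e_n>0$. Then $e_k>0$ and $m_k>0$ for $1\le k\le n$, and (7) reads
$$e_k\,\frac{1-(m_k/e_k)^\theta}{\theta}\le(1+\rho)\sigma^2 .$$
Letting $\rho\to1$ gives $e_k\log(e_k/m_k)\le2\sigma^2$. Hence
$$m_k\ge e_k\exp(-2\sigma^2/e_k)\ge e_n\exp(-2\sigma^2/e_n).$$
By (6), $\sum_{k=1}^nm_k\le e_0-m_0=\sigma^2$. With $t=\sigma^2/e_n$ we obtain $n\le te^{2t}\le e^{3t}$, which is the claim.

**Part 2.** A stationary Gaussian process with nonatomic centered spectral measure is ergodic. This is the classical theorem of Maruyama, Grenander and Fomin. It holds on $\mathbb R^d$ because the spectral type of each nonconstant Wiener chaos is a convolution power of that measure, and so has no atom at $0$. Part 1 then gives consistency. An integrable covariance has a spectral density, so the conjecture follows.

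Conversely, suppose there is an atom at $\xi_0$. If $\xi_0=0$, the term $p=\emptyset$ of $V_J$ is at least the mass of the atom.

If $\xi_0\ne0$, then by (1) and symmetry we may assume $\hat\psi_\lambda(\xi_0)\ne0$ for some $\lambda$. Put $Z=X*\psi_\lambda$. The averages of $e^{-ix\cdot\xi_0}Z(x)$ over large cubes converge in $L^2$ to a nonzero centered Gaussian variable $\zeta$. The averages of $|Z|$ converge to a variable $\zeta'\ge|\zeta|$. Since $\zeta$ is unbounded, $\zeta'$ is not constant. Therefore, for all large $J$,
$$V_J(X)\ge\operatorname{Var}S_J[\lambda]X\ge\vartheta_{|Z|}(\{0\})-(\mathbb E|Z|)^2=\operatorname{Var}\zeta'>0 .\qquad∎$$

## 4. Proof of Theorem B

All processes in this section are centered and bounded by $1$. For $p=(\lambda_1,\dots,\lambda_n)$ we have
$$|U[p]Y-U[p]Y'|\le|Y-Y'|*|\psi_{\lambda_1}|*\dots*|\psi_{\lambda_n}|.\tag{8}$$
So if $Y_k(x)\to Y(x)$ in probability for each $x$, then $\bar SY_k(p)\to\bar SY(p)$ for each $p$.

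**Cutting.** Given $Y$ and $L>0$, tile $\mathbb R^d$ by a grid of cubes of side $L$ with an independent uniform offset. Let $Y^L$ equal $Y$ on the cell containing $0$, and a fresh independent copy of $Y$ on each other cell.

The process $Y^L$ is stationary and has the same one-point law as $Y$. Its covariance at $z$ is that of $Y$ multiplied by $\prod_i(1-|z_i|/L)_+$. A fixed cube of side $2T$ meets more than one cell with probability at most $2dT/L$.

By (8), $\bar SY^L\to\bar SY$ coordinatewise as $L\to\infty$. By (6) these vectors lie in the unit ball of $\ell^2(\mathcal P)$, so the convergence is weak. Mazur's lemma gives convex combinations that converge in norm. Since $\bar S$ is affine in the law, we conclude the following. For any $L_*,\epsilon>0$ there is an independent random variable $L\ge L_*$, taking finitely many values, such that $\|\bar SY^L-\bar SY\|_{\ell^2}\le\epsilon$.

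**Construction.** We may assume $\varepsilon<1$. Put $\eta=\varepsilon/4$. Let $W$ consist of independent fair signs on the cells of a randomly shifted unit grid. Let $X_0=BW$, where $B\in\{0,1\}$ is independent and $\mathbb P(B=1)=\eta$. Then $\mathbb EX_0^2=\eta$, the covariance is supported in $[-1,1]^d$, and $\|\bar SX_0\|_{\ell^2}=\eta\|\bar SW\|_{\ell^2}\le\eta$.

Define $X_{k+1}=X_k^{L_k}$, choosing a finitely valued $L_k\ge2^k$ with
$$\|\bar SX_{k+1}-\bar SX_k\|_{\ell^2}\le2^{-k-1}\eta .$$
By Borel–Cantelli, the sequence $X_k$ almost surely stabilizes on each bounded set. Its limit $X$ is stationary and centered, has $\mathbb EX^2=\eta$, and has covariance supported in $[-1,1]^d$. By (8) and Fatou's lemma, $\|\bar SX\|_{\ell^2}\le2\eta$. Lemma 2 gives
$$V_J(X)\ge\eta-4\eta^2=(1-\varepsilon)\mathbb EX^2 .$$

**Mixing.** Let $F,F'$ be functions of the restriction to $K=[-T,T]^d$, bounded by $1$. Put $c_k(z)=\operatorname{Cov}\big(F(X_k),F'(X_k(\cdot+z))\big)$.

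Condition on the grid used to define $X_{k+1}$. Outside an event of probability at most $4dT2^{-k}$, each of $K$ and $K+z$ lies in a single cell. If the two cells coincide, the two restrictions have the same joint law as under $X_k$. If they differ, the restrictions are independent, each with its law under $X_k$. Hence
$$|c_{k+1}(z)|\le\mathbf 1_{\{|z|_\infty\le\max L_k\}}|c_k(z)|+CT2^{-k}.$$
For $|z|_\infty>\max L_k$ it follows that $|c_l(z)|\le2CT2^{-k}$ for all $l>k$. The same bound then holds for $X$. Thus the covariance for $X$ tends to $0$ as $|z|\to\infty$. Such local functions span a dense subspace of $L^2$, so $X$ is mixing. ∎

## 5. Strict contraction and localization

For $0\ne g\in H^1$ put $\omega(g)=\|\nabla g\|/\|g\|$. By Chebyshev's inequality, at least three quarters of the energy of $g$ lies in $|\xi|\le2\omega(g)$. Since $|\hat g|\le\|g\|_1$, this gives Nash's inequality
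$$\|g\|^2\le C\,\omega(g)^d\|g\|_1^2.\tag{9}$$

**Lemma 4.** *There is $\kappa\in(0,1)$ such that every nonnegative $g\in H^1$ satisfies*
$$\sum_{\lambda\in\Lambda}\|U[\lambda]g\|\,\|\nabla U[\lambda]g\|\le\kappa\,\|g\|\,\|\nabla g\| .$$
*For arbitrary real $g\in H^1$ the inequality holds with $1$ in place of $\kappa$.*

*Proof.* We have $|\nabla U[\lambda]g|\le|\nabla g*\psi_\lambda|$. The last assertion follows from this, (1) and Cauchy–Schwarz.

Now let $g\ge0$, $\|g\|=1$ and $\omega=\omega(g)$. Lemma 1, applied to the derivatives of $\phi$, gives $\|\nabla g*\phi_J\|\le C_12^{-J}\|g*\phi_J\|$. Choose $J$ with
$$\omega/(8C_1)<2^{-J}\le\omega/(4C_1),$$
and put $q=\|g*\phi_J\|^2$. Three quarters of the energy of $g$ lies in $|\xi|\le16C_12^{-J}$. Lemma 1, with a Schwartz function $k$ such that $\hat k=1$ on $|\xi|\le16C_1$, therefore gives $q\ge c$.

Apply Cauchy–Schwarz and (1) separately to the sums over $\lambda\notin\Lambda_J$ and $\lambda\in\Lambda_J$. The total is at most
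$$\sqrt q\cdot\tfrac14\omega\sqrt q+\sqrt{1-q}\cdot\omega\le(1-q/4)\,\omega\le(1-c/4)\,\omega.\qquad∎$$

**Corollary 5.** *For $f\in H^1$ and $n\ge1$,*
$$\sum_{p\in\Lambda_J^n}\|U[p]f\|^2\le C2^J\kappa^n\|f\|\,\|\nabla f\|.$$

*Proof.* Since $1-|\hat\phi_J(\xi)|^2\le C2^J|\xi|$, we have $\sum_{\lambda\in\Lambda_J}\|U[\lambda]g\|^2\le C2^J\|g\|\|\nabla g\|$. Sum this over $g=U[p]f$, $p\in\Lambda^{n-1}$, and iterate Lemma 4. ∎

Exponential decay was known in dimension one [W] and under frequency localization hypotheses [FG, GT1]. It fails for general filter banks [G].

**The random path.** Fix $0\ne f\in C_c^\infty$ and draw $(\lambda_1,\lambda_2,\dots)$ from $\mathbb P_f=\nu_f/\|f\|^2$. Let $\mathcal F_n$ be generated by the first $n$ entries. Put
$$g_n=U[(\lambda_1,\dots,\lambda_n)]f,\qquad \omega_n=\omega(g_n).$$
Given $\mathcal F_n$, the next entry equals $\lambda$ with probability $\|U[\lambda]g_n\|^2/\|g_n\|^2$. Lemma 4 says that
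$$\mathbb E_f[\omega_{n+1}\mid\mathcal F_n]\le\kappa\,\omega_n\qquad(n\ge1).\tag{10}$$
For a nonzero integrable $g\ge0$, define the radius $r(g)=\int|x|g\big/\int g$.

**Lemma 6.** *The variables $r(g_n)\omega_n$, $n\ge1$, are tight under $\mathbb P_f$.*

*Proof.* Put $s=(d+3)/2$ and
$$\tau(g)=\big(\||x|^sg\|/\|g\|\big)^{1/s},\qquad Z(g)=\big(\tau(g)\omega(g)\big)^{1/2}.$$
Let $g\ge0$ have $\|g\|=1$, with $\tau=\tau(g)$ and $\omega(g)$ finite. Since $s>d/2+1$, Cauchy–Schwarz gives
$$\int(1+|x|/\tau)\,|g|\le C\tau^{d/2}.\tag{11}$$
With (9), this yields $r(g)\omega(g)\le CZ(g)^{d+2}$. So it suffices to bound $\mathbb E_fZ(g_n)$ uniformly in $n$.

Write $t_\lambda=(|\lambda|\tau)^{-1}$. We have
$$\big||x|^s-|x-y|^s\big|\le C\big(|x-y|^{s-1}|y|+|y|^s\big).$$
Also $|y|\psi^i\in L^1$, $|y|^s\psi^i\in L^2$ and $\||x|^{s-1}g\|\le\tau^{s-1}$. Young's inequality and (11) give
$$\big\||x|^s(g*\psi_\lambda)-(|x|^sg)*\psi_\lambda\big\|\le C\tau^s\big(t_\lambda+t_\lambda^{3/2}\big).\tag{12}$$
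Put $g_\lambda=U[\lambda]g$ and $\pi_\lambda=\|g_\lambda\|^2$, omitting indices with $\pi_\lambda=0$. Let $0<\eta<1$.

*Indices with $t_\lambda\le\eta$.* By (1) and (12),
$$\sum_{t_\lambda\le\eta}\pi_\lambda\tau(g_\lambda)^{2s}\le(1+C\eta)^2\tau^{2s}.$$
Hölder's inequality gives $\sum_{t_\lambda\le\eta}\pi_\lambda\tau(g_\lambda)\le(1+C\eta)\tau$. By Cauchy–Schwarz and Lemma 4,
$$\sum_{t_\lambda\le\eta}\pi_\lambda Z(g_\lambda)\le\kappa_1Z(g),\qquad\kappa_1=\big((1+C\eta)\kappa\big)^{1/2}.$$
Fix $\eta$ so small that $\kappa_1<1$.

*Indices with $t_\lambda>\eta$.* By Young's inequality, (11) and (12),
$$\|g_\lambda\|\le Ct_\lambda^{-d/2},\qquad\|\nabla g_\lambda\|\le C|\lambda|t_\lambda^{-d/2},\qquad\||x|^sg_\lambda\|\le C\tau^st_\lambda^{3/2}=C|\lambda|^{-s}t_\lambda^{-d/2}.$$
Therefore
$$\pi_\lambda Z(g_\lambda)=\||x|^sg_\lambda\|^{\frac1{2s}}\,\|\nabla g_\lambda\|^{\frac12}\,\|g_\lambda\|^{\frac32-\frac1{2s}}\le Ct_\lambda^{-d},$$
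and the sum over these indices is at most $C$.

Together, $\mathbb E_f[Z(g_{n+1})\mid\mathcal F_n]\le\kappa_1Z(g_n)+C$ for $n\ge1$. The same computation for $f$, with $1$ in place of $\kappa$, shows that $\mathbb E_fZ(g_1)<\infty$. Hence $\sup_n\mathbb E_fZ(g_n)<\infty$. ∎

## 6. Loss of memory and proof of Theorem C

For nonnegative $g,h\in L^2$ with $g\ne0$, put
$$M(g,h)=\inf_{c\ge0}\frac{\|g-ch\|^2}{\|g\|^2}\in[0,1].$$
If $h\neq0$, this is $\sin^2$ of the angle between $g$ and $h$. That angle is at most $\pi/2$, so $1-\cos\le M\le2(1-\cos)$.

**Lemma 7.** *Let $0\ne f\in C_c^\infty$, and let $h\in C_c^\infty$ or $h=\delta$. Put $h_n=U[(\lambda_1,\dots,\lambda_n)]h$ and $M_n=M(g_n,h_n)$. For all $\epsilon,K>0$, the events*
$$E_n=\{M_n>\epsilon,\ h_n\ne0,\ r(g_n)\omega_n\le K,\ r(h_n)\omega_n\le K\}$$
*satisfy $\mathbb P_f(E_n)\to0$.*

*Proof.* For $c\ge0$, (3) gives $\sum_\lambda\|U[\lambda]g_n-cU[\lambda]h_n\|^2\le\|g_n-ch_n\|^2$. So $(M_n)_{n\ge1}$ is a bounded supermartingale, and it converges almost surely. In particular,
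$$\mathbb P_f(M_n>\epsilon,\ M_{n+1}\le\epsilon/2)\to0 .$$

For a nonzero integrable $u\ge0$,
$$\big\|U[\lambda]u-\|u\|_1|\psi_\lambda|\big\|\le\int u(y)\|\psi_\lambda(\cdot-y)-\psi_\lambda\|\,dy\le C\,r(u)|\lambda|\,\|u\|_1\|\psi_\lambda\|.$$
Suppose that $E_n$ occurs and $|\lambda|\le\beta\omega_n$. Then $U[\lambda]g_n$ and $U[\lambda]h_n$ are both within relative error $CK\beta$ of positive multiples of $|\psi_\lambda|$. For $\beta=\beta(\epsilon,K)$ small enough, this implies
$$M(U[\lambda]g_n,U[\lambda]h_n)\le\epsilon/2,\qquad\|U[\lambda]g_n\|\ge\tfrac12\|g_n\|_1\|\psi_\lambda\|.$$

Choose $\lambda$ with $\beta\omega_n/2<|\lambda|\le\beta\omega_n$. By (9), the conditional probability that $\lambda_{n+1}=\lambda$ is at least $c\,\omega_n^{-d}|\lambda|^d\ge c(\beta/2)^d$. Hence
$$\mathbb P_f(E_n)\le C\beta^{-d}\,\mathbb P_f(M_n>\epsilon,\ M_{n+1}\le\epsilon/2)\to0.\qquad∎$$

**Proposition 8.** *For all $f,h\in L^2$,*
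$$A_n(f,h):=\sum_{p\in\Lambda^n}\big(\|U[p]f\|\,\|U[p]h\|-\langle U[p]f,U[p]h\rangle\big)\to0 .$$

*Proof.* By (3), $|A_n(f,h)-A_n(f',h)|\le2\|f-f'\|\|h\|$. So we may take $f,h\in C_c^\infty$ of norm one. Only paths with $g_n\ne0$ and $h_n\ne0$ contribute.

Fix $\epsilon>0$. By Lemma 6, choose $K$ such that for all $n\ge1$,
$$\mathbb P_f\big(r(g_n)\omega(g_n)>K\big)\le\epsilon,\qquad\mathbb P_h\big(r(h_n)\omega(h_n)>K\big)\le\epsilon .$$
By Cauchy–Schwarz, a set $B$ of paths contributes at most $(\mathbb P_f(B)\mathbb P_h(B))^{1/2}$ to $A_n$. So these two sets contribute at most $2\sqrt\epsilon$. The paths with $M_n\le\epsilon$ contribute at most $\epsilon$.

A remaining path with $\omega(g_n)\le\omega(h_n)$ lies in $E_n$. Any other remaining path lies in the corresponding event with $f$ and $h$ exchanged. By Lemma 7 their contribution tends to zero. Thus $\limsup A_n\le\epsilon+2\sqrt\epsilon$. ∎

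**Proof of Theorem C.** For fixed $J$, the cells $C_J(p)$ are disjoint. By (4) they cover $\nu_f$-almost every path. By (4) applied to each $|\psi_\lambda|$, they also cover $\mu$-almost every path. So all our measures are carried by the paths with $\inf_n|\lambda_n|=0$. On that set, the partitions into cells refine as $J$ grows and generate the Borel sets.

For fixed $n$, dominated convergence gives
$$\sum_{k<n}\sum_{p\in\Lambda^k}\|S_J[p]f\|^2\to0\qquad(J\to\infty).\tag{13}$$

*The Hellinger formula.* Call the sum in the statement $\Sigma_J$. By the reverse triangle inequality,
$$\Sigma_J\ge\sum_{p\in\mathcal P_J}\Big(\sqrt{\nu_f(C_J(p))}-\sqrt{\nu_h(C_J(p))}\Big)^2.$$
The right side tends to $H^2(\nu_f,\nu_h)$, by martingale convergence under $\nu_f+\nu_h$.

For the upper bound, use (13) on the paths shorter than $n$, and (3) on the descendants of each path of length $n$. This gives
$$\limsup_J\Sigma_J\le\sum_{p\in\Lambda^n}\|U[p]f-U[p]h\|^2=\sum_{p\in\Lambda^n}\big(\|U[p]f\|-\|U[p]h\|\big)^2+2A_n(f,h).$$
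The last sum is at most $H^2(\nu_f,\nu_h)$, and $A_n\to0$ by Proposition 8.

*(b), (c) and (d) are equivalent.* On each cell, $(\bar S_Jf)^2$ is the ratio of its $\nu_f$-mass to its $\mu$-mass, and the latter is finite and positive. By martingale convergence, $(\bar S_Jf)^2$ tends $\mu$-almost everywhere to the density of the absolutely continuous part of $\nu_f$. This proves (b)⇔(d) and the formula for $\bar Sf$. Since $\|\bar S_Jf\|_{L^2(\mu)}=\|f\|$, almost everywhere convergence also gives (c)⇔(d).

*A reformulation of (a).* For $n\ge1$ put
$$\Delta_J=\sum_{p\in\mathcal P_J}\inf_{c\ge0}\|S_J[p]f-cS_J[p]\delta\|^2,\qquad D_n(f)=\sum_{p\in\Lambda^n}\inf_{c\ge0}\|U[p]f-cU[p]\delta\|^2 .$$
By (4), (a) implies $\Delta_J\to0$.

Conversely, let $\Omega_J$ consist of the paths with $S_J[p]f=0$ and those whose term in $\Delta_J$ exceeds $\Delta_J^{1/2}\|S_J[p]f\|^2$. Their total energy is at most $\Delta_J^{1/2}$. For every other path, the distance in (M) is at most $2\Delta_J^{1/4}$. So (a) is equivalent to $\Delta_J\to0$.

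As above, (13) and (3) give
$$\limsup_{J\to\infty}\Delta_J\le D_n(f).\tag{14}$$

*(a) implies (b).* For $u,v\in L^2$ and a Borel set $B$,
$$\big|\sqrt{\nu_u(B)}-\sqrt{\nu_v(B)}\big|\le\|u-v\|.$$
This follows from (3) when $B$ depends on finitely many coordinates, and in general by approximation.

Let $\mu(E)=0$ and $c\ge0$. Take $u=U[p+\lambda]f$, $v=cU[p+\lambda]\delta$ and $B=\{q:p+\lambda+q\in E\}$. Then $\nu_v(B)=0$, so
$$\nu_f(E\cap C(p+\lambda))\le\|(U[p]f-cU[p]\delta)*\psi_\lambda\|^2 .$$
Sum over $\lambda\notin\Lambda_J$ using (1), minimize over $c$, and sum over $p\in\mathcal P_J$. This gives $\nu_f(E)\le\Delta_J\to0$.

*(b) implies (a).* Define $g_n,h_n,M_n$ as in Lemma 7, with $h=\delta$ and the present $f$. Then $D_n(f)=\int M_n\,d\nu_f$. For each $\lambda$, Proposition 8 gives
$$\int_{C(\lambda)}\frac{\|h_n\|}{\|g_n\|}\,M_n\,d\nu_f\le2A_{n-1}\big(U[\lambda]f,|\psi_\lambda|\big)\to0 .$$
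On $C(\lambda)$, the ratio $\|g_n\|^2/\|h_n\|^2$ is a nonnegative $\mu$-martingale. It has a finite limit $\mu$-almost everywhere, and by (b) also $\nu_f$-almost everywhere. Thus $M_n\to0$ in $\nu_f$-measure on each $C(\lambda)$. Since $M_n\le1$, we get $D_n(f)\to0$, and (14) gives (a). ∎

## 7. Proof of Theorem D

To apply Lemma 7 with $h=\delta$, we must localize $U[p]\delta$ along paths that are typical for $f$. Such paths are not yet known to be typical for $\delta$, so we need a bound valid on every path. Write $\ell_k=1/|\lambda_k|$ and $\alpha=\gamma/2\le\frac12$.

**Lemma 9.** *Under the hypotheses of Theorem D, every path $p=(\lambda_1,\dots,\lambda_n)$ with $n\ge1$ satisfies $U[p]\delta\ne0$ and*
$$r(U[p]\delta)^\alpha\le C\sum_{1\le j\le k\le n}\big(\ell_j^2/\ell_k\big)^\alpha .$$

*Proof.* Each $\hat\psi^i$ is smooth and has a nonzero Taylor coefficient at $0$. So there is $N$ such that
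$$\sup_{|\xi|\le v}|\hat\psi^i(\xi)|\ge c\min(1,v)^N\qquad(v>0).\tag{15}$$
Put $h_0=\delta$, $h_k=U[\lambda_k]h_{k-1}$, $b_k=\ell_k^\gamma$ and $L_k=\max_{j\le k}b_j$. We show inductively that $\int h_k>0$, and we estimate
$$t_k=L_k\log\frac{\int e^{a|x|^\gamma/L_k}h_k}{\int h_k},\qquad t_0=0 .$$

*Upper bound for the numerator.* For any random variable $Y$, the quantity $L\log\mathbb Ee^{Y/L}$ is nonincreasing in $L$. Also $|x+y|^\gamma\le|x|^\gamma+|y|^\gamma$, and $\int e^{a|y|^\gamma/L_k}|\psi_{\lambda_k}|\le C$ because $b_k\le L_k$. Hence
$$\int e^{a|x|^\gamma/L_k}h_k\le C\,e^{t_{k-1}/L_k}\int h_{k-1}.$$

*Lower bound for the denominator.* Jensen's inequality gives $a\int|x|^\gamma h_{k-1}\le t_{k-1}\int h_{k-1}$. Since $|1-e^{iu}|\le2|u|^\gamma$, we get $|\hat h_{k-1}(\xi)|\ge\frac12\int h_{k-1}$ whenever $4t_{k-1}|\xi|^\gamma\le a$. By (15),
$$\int h_k\ge\sup_\xi|\hat h_{k-1}(\xi)\hat\psi_{\lambda_k}(\xi)|\ge c\,(1+t_{k-1}/b_k)^{-N/\gamma}\int h_{k-1}>0 .$$

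Combine the two bounds, using $\log(1+u)\le\sqrt u$ and $L_k\le L_k^2/b_k$:
$$t_k\le t_{k-1}+CL_k+CL_k\sqrt{t_{k-1}/b_k}\le\big(\sqrt{t_{k-1}}+C'L_k/\sqrt{b_k}\big)^2 .$$
Thus $\sqrt{t_n}+\sqrt{L_n}\le C\sum_{k\le n}L_k/\sqrt{b_k}$.

By Markov's inequality, the set $\{a|x|^\gamma>t_n+uL_n\}$ carries at most a fraction $e^{-u}$ of the mass of $h_n$. So $r(h_n)\le C(t_n+L_n)^{1/\gamma}$. The claim follows, because $L_k/\sqrt{b_k}=\max_{j\le k}(\ell_j^2/\ell_k)^\alpha$. ∎

**Proof of Theorem D.** Lemma 9 gives (N). Let $0\ne f\in C_c^\infty$ and $h=\delta$. By (2),
$$\sum_\lambda|\lambda|^{-2}|\xi|^2|\hat\psi_\lambda(\xi)|^2\le C,\qquad\sum_\lambda|\lambda|\,|\hat\psi_\lambda(\xi)|^2\le C|\xi| .$$
By Plancherel's theorem, for $k\ge1$,
$$\mathbb E_f[(\ell_k\omega_k)^2\mid\mathcal F_{k-1}]\le C,\qquad\mathbb E_f[\ell_k^{-1}\mid\mathcal F_{k-1}]\le C\omega_{k-1}.\tag{16}$$

We claim that for $1\le j\le k\le n$,
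$$\mathbb E_f\big(\ell_j^2\omega_n/\ell_k\big)^\alpha\le C\kappa^{\alpha(n-j)}.\tag{17}$$
By (10) and Jensen's inequality, $\mathbb E_f[\omega_n^\alpha\mid\mathcal F_k]\le\kappa^{\alpha(n-k)}\omega_k^\alpha$. With the first bound in (16), this proves (17) when $j=k$.

When $j<k$, Cauchy–Schwarz, Jensen's inequality, (10) and (16) give
$$\mathbb E_f[(\omega_k/\ell_k)^\alpha\mid\mathcal F_{k-1}]\le C\omega_{k-1}^{2\alpha},\qquad\mathbb E_f[\omega_{k-1}^{2\alpha}\mid\mathcal F_j]\le\kappa^{2\alpha(k-1-j)}\omega_j^{2\alpha}.$$
Since $\mathbb E_f(\ell_j\omega_j)^{2\alpha}\le C$, successive conditioning proves (17).

Lemma 9 and (17) now give
$$\sup_n\mathbb E_f\big(r(h_n)\omega_n\big)^\alpha\le C\sum_{m\ge0}(m+1)\kappa^{\alpha m}<\infty .$$
So $r(h_n)\omega_n$ is tight. By Lemma 6, $r(g_n)\omega_n$ is tight as well. Lemma 7 then shows that $M_n\to0$ in probability. Hence $D_n(f)=\|f\|^2\,\mathbb E_fM_n\to0$.

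The quantity $D_n(f)^{1/2}$ is the distance from $(U[p]f)_{p\in\Lambda^n}$ to a fixed set. By (3) it is $1$-Lipschitz in $f$. So $D_n(f)\to0$ for every $f\in L^2$. Now (14) gives (a), and Theorem C gives (b)–(d). ∎

## 8. Proof of Proposition E

Fix $J$ and put $u_p=S_J[p]\delta/\|S_J[p]\delta\|$. Define
$$B_J(f)=\Big(\sum_{p\in\mathcal P_J}\big(\|S_J[p]f\|-2|\langle S_J[p]f,u_p\rangle|\big)_+^2\Big)^{1/2}\in[0,\infty].$$
A term vanishes when the distance in (M) is at most $1$. So (M) implies $B_J(f)\le1$ for some $J$. Each term is continuous on $L^1$, so $\{B_J\le1\}$ is closed in $L^1$. It remains to show that this set has empty interior.

By (3), $B_J$ is $3$-Lipschitz on $L^2$. Let $f_0,b\in C_c$. As $|y|\to\infty$, every inner product in $B_J(b(\cdot-y))$ tends to zero. By (4), $B_J(b(\cdot-y))\to\|b\|$. If $\|b\|>1+3\|f_0\|$, it follows that $B_J(f_0+b(\cdot-y))>1$ for large $|y|$. Such a $b$ can have arbitrarily small $L^1$ norm, and $C_c$ is dense in $L^1$. ∎

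## References

[FG] H. Führ and M. Getter, *Energy propagation in scattering convolution networks can be arbitrarily slow*, Appl. Comput. Harmon. Anal. (2025).

[G] M. Getter, *Universal admissibility for scattering transforms*, arXiv:2608.18064.

[GT1] M. Getter and S. I. Trapasso, *The stability landscape in wave-packet scattering: geometric rigidity and sharp Sobolev thresholds*, arXiv:2607.21578.

[GT2] M. Getter and S. I. Trapasso, *On Mallat's conjecture for path continuity in nonwindowed wavelet scattering*, arXiv:2612.01627.

[LSW] G.-R. Liu, Y.-C. Sheu and H.-T. Wu, *Central and non-central limit theorems arising from the scattering transform and its neural activation generalization*, arXiv:2011.10801.

[M] S. Mallat, *Group invariant scattering*, Comm. Pure Appl. Math. 65 (2012), 1331–1398.

[MK] H. Maassen and B. Kümmerer, *Purification of quantum trajectories*, in Dynamics & Stochastics, IMS Lecture Notes Monogr. Ser. 48 (2006), 252–261.

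[MW] S. Mallat and I. Waldspurger, *Deep learning by scattering*, arXiv:1306.5532.

[N] E. Nelson, *The free Markoff field*, J. Funct. Anal. 12 (1973), 211–227.

[W] I. Waldspurger, *Exponential decay of scattering coefficients*, Proc. SampTA (2017).
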